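\documentclass[11pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\cP}{\mathcal P}
\newcommand{\sF}{\mathsf F}
\newcommand{\ups}{\upsilon_{N,\lambda}}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fine asymptotics of the one-arm domination time]{Exact tail exponent and fine asymptotics of the one-arm domination time in Cylindrical Hastings-Levitov$(0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

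\begin{document}
\begin{abstract}
Let $\ups$ be the time after which only the infinite tree grows in cylindrical Hastings-Levitov$(0)$ of width $N$ with particles of size $\lambda$. Its limit law and the leading term of its mean are known. We show that the Markov chain describing the harmonic measure of a tree has explicit eigenvalues, and deduce that
\[
\E[\ups]=\frac{\pi^2N^2}{2\lambda^3}+\frac{3}{8\lambda}\log\frac N\lambda+\frac{\kappa+o(1)}{\lambda}
\]
for an absolute constant $\kappa$. We find the exact exponential decay rate of the tail of $\ups$ for every $N$ and $\lambda$. We also prove an Edgeworth expansion, which shows that the optimal rate of convergence to the limit law, in total variation, is $N^{-2}\log N$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In Diffusion Limited Aggregation, particles join a cluster one at a time at points sampled from harmonic measure. Hastings and Levitov \cite{HL} modelled this growth by composing random conformal maps, each of which adds one slit. In the model HL$(0)$ these maps are independent rotations of a single map. Norris and Turner \cite{NT12,NT15} proved that, for small particles, harmonic measure on the cluster evolves as the coalescing Brownian flow. Versions on the half-plane and on the cylinder were constructed in \cite{BPT} and \cite{PZ}.

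On a cylinder the aggregate is a forest, and exactly one of its trees grows forever. Chen, Procaccia and Zong \cite{CPZ} introduced the one-arm domination time $\ups$, at which the other trees have stopped growing. They proved that $\E[\ups]\asymp N^2/\lambda^3$ for large $N$, and they bounded the tail between two exponentials with unspecified rates. The best result we know of is due to Chen, Li, Procaccia and Zong \cite[Theorem 1.7]{CLPZ}: $N^{-2}\ups$ converges in law to a multiple of the total coalescence time of Brownian motions on the circle, and $N^{-2}\E[\ups]\to\pi^2/(2\lambda^3)$. That theorem has no error term. Zong \cite{Zon} has since obtained power-law rates for other observables, namely the harmonic measure flow at a fixed time and finitely many fingers. The last time a new tree is born was determined to first order by Fu, Sun and Zong \cite{FSZ}.

In this paper we reduce the error in $\E[\ups]$ from $o(N^2)$ to $o(1)$, find the optimal rate in the limit law, and compute the tail exponent for all values of the parameters. The proofs use no Brownian approximation. They rest on the fact that, for slit particles, the interval chain of \cite{CPZ} acts triangularly on sine functions.

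\subsection{Definitions}
Let $N,\lambda>0$ and $\mathbb T_N=\mathbb R/2\pi N\mathbb Z$. For $x\in\mathbb T_N$, let $S_x$ be the conformal map from the half-cylinder $\{\operatorname{Im}z>0\}/2\pi N\mathbb Z$ onto the complement in it of the slit $[x,x+i\lambda]$ that fixes $i\infty$ and sends $x$ to $x+i\lambda$.

\begin{definition}[\cite{PZ,CPZ}]
Let $(t_k,x_k)_{k\ge1}$, with $t_1<t_2<\cdots$, be a Poisson process of intensity $1$ on $\mathbb R_+\times\mathbb T_N$. For $t_n\le t<t_{n+1}$, the process $\mathrm{CHL}_N$ is the map $S_{x_1}\circ\cdots\circ S_{x_n}$. Its trees are the components of the image of $\mathbb T_N$ with the base $\mathbb T_N$ removed. Let $\sigma$ be the index of the last particle outside the infinite tree, with $\sigma=0$ if there is none. The one-arm domination time is $\ups=t_{\sigma+1}$.
\end{definition}

We use the parameters
\begin{equation}\label{eq:par}
h=\frac{\lambda}{2N},\qquad \delta=\tanh h=\sin\alpha,\qquad \rho=\cos\alpha=\frac1{\cosh h},\qquad \gamma=2N(2\alpha-\sin2\alpha),
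\end{equation}
where $\alpha\in(0,\pi/2)$. As $h\to0$ we have $\alpha=h-h^3/6+O(h^5)$, and so
\begin{equation}\label{eq:gamma}
\gamma=\frac{\lambda^3}{3N^2}\Big(1-\frac7{10}h^2+O(h^4)\Big).
\end{equation}
Let $\mathsf T=\sum_{k\ge1}E_k/k^2$, where the $E_k$ are independent standard exponential variables. Its tail is (see \cite{BPY})
\[
\sF(\tau)=\P(\mathsf T>\tau)=2\sum_{j\ge1}(-1)^{j+1}e^{-j^2\tau}.
\]
Up to scaling, $\mathsf T$ has the law of the coalescence time mentioned above \cite{Zho,NT15}. Finally, put $H_j=\sum_{i\le j}1/i$ and
\begin{equation}\label{eq:Psi}
\epsilon_j=\frac{j^2-1}{30}+\frac{j-1}2,\qquad
\Psi(\tau)=2\sum_{j\ge1}(-1)^{j+1}\Big(\tau j^2\epsilon_j-\frac{j^2H_j}2-\frac j4\Big)e^{-j^2\tau}.
\end{equation}

\subsection{Main results}
All limits are taken as $N/\lambda\to\infty$ unless we say otherwise, and $\lambda$ need not be fixed. Our first result gives the mean up to its constant term. There is no term of order $N$.

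\begin{theorem}\label{thm:mean}
There is an absolute constant $\kappa$, given by \eqref{eq:kappa}, such that
\[
\E[\ups]=\frac{\pi^2N^2}{2\lambda^3}+\frac{3}{8\lambda}\log\frac N\lambda+\frac{\kappa+o(1)}{\lambda}.
\]
\end{theorem}

The tail can be described over the whole range of parameters.

\begin{theorem}\label{thm:tail}
There is an absolute constant $C$ such that for all $N,\lambda>0$ and $t\ge0$,
\[
\tfrac12e^{-\gamma t}\le\P(\ups>t)\le Ce^{-\gamma t}.
\]
The limit $\mathcal A=\lim_{t\to\infty}e^{\gamma t}\P(\ups>t)$ exists for all $N,\lambda$. It tends to $\frac12$ as $N/\lambda\to0$, and as $N/\lambda\to\infty$ it equals $2+\frac{\lambda^2}{4N^2}\log\frac N\lambda+O(\lambda^2/N^2)$.
\end{theorem}

Next we expand the whole distribution.

\begin{theorem}\label{thm:edge}
For all sufficiently small $h$ there is a number $b=b(h)$ such that
\[
\mathcal E(\tau):=\P(\gamma\ups>\tau)-\sF(\tau)-h^2\big(\Psi(\tau)-b\,\sF'(\tau)\big)
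\]
satisfies, with an absolute constant $C$,
\begin{equation}\label{eq:edge}
\sup_{\tau>0}e^{\tau}|\mathcal E(\tau)|+\int_0^\infty|\mathcal E'(\tau)|\,d\tau\le Ch^4\log^C(1/h).
\end{equation}
Moreover $b=\frac12\log(N/\lambda)+\kappa_0+o(1)$, where $\kappa_0=\frac43\kappa-\frac1{30}-\frac{\pi^2}{36}$.
\end{theorem}

\begin{corollary}\label{cor:rate}
Let $d$ be either the total variation or the Kolmogorov distance between laws. Then
\[
d\Big(\frac{\lambda^3}{3N^2}\ups,\mathsf T\Big)=\frac{\max|\sF'|}{8}\,\frac{\lambda^2}{N^2}\log\frac N\lambda+O\Big(\frac{\lambda^2}{N^2}\Big).
\]
If $\ups$ is replaced by $\ups-\frac3{8\lambda}\log\frac N\lambda$, the distance is asymptotic to a positive constant times $\lambda^2/N^2$.
\end{corollary}

\begin{remark}
The map $z\mapsto e^{-iz/N}$ turns $\mathrm{CHL}_N$ into radial $\mathrm{HL}(0)$ with slits of length $\ell=e^{\lambda/N}-1$, so the results apply to that model too. For example, since $\E[\sigma]=2\pi N\,\E[\ups]-1$,
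\[
\E[\sigma]=\frac{\pi^3}{\log^3(1+\ell)}+\frac{3\pi}{4\ell}\log\frac1\ell+\frac{2\pi\kappa+o(1)}{\ell}\qquad(\ell\to0).
\]
The constant $\kappa$ is expressed through the solutions of two explicit Volterra equations. We have not found a closed form for it.
\end{remark}

\subsection{Proof overview}
As in \cite{CPZ}, we follow the arc of attachment points that belong to a tree. Let $\cP$ be the transition operator of its length, scaled to lie in $[0,\pi]$. Exactly one tree survives, so summing over trees gives the exact formula $\P(\sigma>n)=(\cP^n\phi)'(0)$ for a certain concave function $\phi$. This is in the spirit of the computations for the Brownian flow in \cite{Zho,NT15}.

The inverse slit map $f$ satisfies $\cos f(\theta)=\rho\cos\theta$. Hence $\cos kf$ is a trigonometric polynomial of degree $k$, and $\cP$ maps $\sin ku$ to a combination of $\sin ju$ with $j\le k$. Reading eigenvalues from a triangular action on polynomials is a classical device in population genetics \cite{Can}. Here it makes $\sin u$ an exact eigenfunction, and this produces the exponent $\gamma$.

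For small $h$ we expand $\phi$ in the first $\log^3(1/h)$ eigenfunctions and control the other modes with a Lyapunov weight. The $k$-th Fourier coefficient of $\phi$ has size $1/k$ until $k\approx1/h$, and each of these modes feeds the low ones with a weight of order $h^2$. The resulting harmonic sum is the source of the logarithm.

\subsection{Organization of the paper}
Section \ref{sec:chain} derives the exact formula and the triangular form. Section \ref{sec:eig} estimates the eigenvectors. Section \ref{sec:dist} proves \eqref{eq:edge}. Section \ref{sec:mean} finds the asymptotics of $b$ and proves Theorem \ref{thm:mean} and Corollary \ref{cor:rate}. Section \ref{sec:tail} proves Theorem \ref{thm:tail}. The appendix treats the series $\sF$ and $\Psi$.

\section{The interval chain and its spectrum}\label{sec:chain}
This section expresses the law of $\ups$ through the interval chain and computes the matrix of that chain. Everything in it holds for all $N,\lambda>0$.

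\subsection{Conventions and preliminaries}
We use the coordinate $\theta=x/(2N)\in\mathbb R/\pi\mathbb Z$ and write $\av{g}=\frac1\pi\int_0^\pi g(\theta)\,d\theta$. The notation $j\equiv k$ means that $j-k$ is even. We put $p=2\alpha/\pi$.

We recall the description in \cite[Sections 2.1 and 3.2]{CPZ}. A particle at $0$ acts on the boundary by the inverse slit map
\[
f(\theta)=\arccos(\rho\cos\theta)\quad(0<\theta<\pi),\qquad f(\theta+\pi)=f(\theta)+\pi,
\]
and its slit opens into the arc $[-\alpha,\alpha]$. The displacement $l=f-\id$ is odd and $\pi$-periodic, and it decreases from $\alpha$ to $-\alpha$ on $(0,\pi)$. Also,
\begin{equation}\label{eq:fprime}
0\le f'\le1,\qquad f'^2=1-\frac{\delta^2}{\sin^2f},\qquad \av{f'}=1-p.
\end{equation}

A tree, or an arc of the base together with all that grows on it, corresponds at each step to an arc of $\mathbb R/\pi\mathbb Z$. The next particle attaches to it exactly when its uniform position falls in that arc. We then say that the arc is \emph{hit}. The length $U_n$ of the arc is a Markov chain on $[0,\pi]$, and so is the length of its complement. Both have transition operator
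\[
\cP g(u)=\frac1\pi\int_0^\pi g\big(f(\theta+u)-f(\theta)\big)\,d\theta .
\]
The part of the integral with $\theta<\pi-u$ corresponds to a miss, and we denote it by $\cP_-g(u)$.

The chain is a martingale with increments at most $2\alpha$. It converges to $0$ or $\pi$, and an arc whose length tends to $0$ is hit finitely often \cite[Proposition 2.1]{CPZ}. A new tree starts with length $2\alpha$, and the infinite tree is the one whose length tends to $\pi$. By \eqref{eq:fprime}, the mean length of the set not covered by trees is multiplied by $1-p$ at each step. So particle $m$ starts a tree with probability $(1-p)^{m-1}$, and the total number $\mathcal N_\infty$ of trees has mean $1/p$, as in \cite[Sections 5 and 6]{CPZ}.

\subsection{An exact formula}
Let $Q(u)$ be the probability that an arc of length $u$ is ever hit.

\begin{lemma}\label{lem:Q}
The function $Q$ is concave and nondecreasing, with $Q(0)=0$, $Q(\pi)=1$, $Q'(0)=1/(2\alpha)$ and $\pi Q'(\pi)=\P(\mathcal N_\infty=1)$. Moreover,
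\[
\pi Q=\sum_{m\ge0}\cP_-^m\id,\qquad 1-Q=\cP_-(1-Q),\qquad 1-Q(u)\le e^{-u/(4\alpha)}.
\]
\end{lemma}
\begin{proof}
An arc of the base is hit at some step exactly when it contains the root of a tree. Let $d_1,\dots,d_{\mathcal N_\infty}$ be the gaps between consecutive roots. Rotation invariance gives $\pi Q(u)=\E\sum_i\min(d_i,u)$, which implies the first sentence. The two identities follow by decomposing at the first hit and at the first step, respectively.

On a miss the length drops by $D(\theta)=l(\theta)-l(\theta+u)\in[0,2\alpha]$, and
\begin{equation}\label{eq:drop}
\int_0^{\pi-u}D(\theta)\,d\theta=2\int_0^ul(\theta)\,d\theta\le2\alpha u.
\end{equation}
Let $g(u)=e^{-u/(4\alpha)}$. Since $e^x\le1+2x$ on $[0,\frac12]$, we get $\cP_-g\le g$. The length of an arc that is never hit tends to $0$. Hence $1-Q=\lim_n\cP_-^ng\le g$.
\end{proof}

Define $\phi(u)=u-\pi\big(1-Q(\pi-u)\big)$. This function vanishes at $0$ and $\pi$, and $\phi'(0)=\P(\mathcal N_\infty>1)$.

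\begin{proposition}\label{prop:exact}
For $n\ge0$ we have $\P(\sigma>n)=(\cP^n\phi)'(0)$. Moreover,
\begin{equation}\label{eq:poisson}
\P(\ups>t)=\sum_{n\ge0}e^{-2\pi Nt}\frac{(2\pi Nt)^n}{n!}\,\P(\sigma\ge n).
\end{equation}
\end{proposition}
\begin{proof}
Let $g$ be continuous, zero at $0$ and differentiable there. Separating hits from misses gives $(\cP g)'(0)=(1-p)g'(0)+g(2\alpha)/\pi$. By iteration,
\begin{equation}\label{eq:der}
(\cP^ng)'(0)=(1-p)^ng'(0)+\frac1\pi\sum_{m=1}^n(1-p)^{m-1}\,\cP^{n-m}g(2\alpha).
\end{equation}
An arc of length $u$ tends to $\pi$ with probability $u/\pi$, and it certainly does so if its complement is never hit. Thus $\phi(u)/\pi$ is the probability that it tends to $\pi$ and its complement is hit at least once. For $g=\phi$, the $m$-th term in \eqref{eq:der} is therefore the probability that particle $m$ is the root of the infinite tree and $\sigma>n$.

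The infinite tree is born after step $n$ with probability $\sum_{m>n}(1-p)^{m-1}p=(1-p)^n$. On this event, $\sigma\le n$ exactly when particle $n+1$ starts a tree that receives all later particles. That has probability $(1-p)^n\P(\mathcal N_\infty=1)$. The difference is $(1-p)^n\phi'(0)$, which proves the first claim. The second holds because $\sigma$ is independent of the arrival times, which have rate $2\pi N$.
\end{proof}

\subsection{Triangular form}
Let $s_k(u)=\sin ku$. For $0\le y\le h$ define $\vartheta(y)\in[0,\alpha]$ by $\cos\vartheta(y)=\rho\cosh y$, and set
\[
A_{kj}=\frac4\pi\int_0^h\sin(k\vartheta(y))\cosh(jy)\,dy,\qquad
B_{kj}=\frac4\pi\int_0^h\sin(k\vartheta(y))\sinh(jy)\,dy.
\]

\begin{proposition}\label{prop:tri}
We have $\cP s_k=\sum_{j\ge1}P_{kj}s_j$, where $P_{kj}=0$ unless $j\le k$ and $j\equiv k$, and
\[
P_{kj}=A_{kj}B_{kj}\quad(j<k,\ j\equiv k),\qquad \Lambda_k:=P_{kk}=1-\rho^kB_{kk}.
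\]
In particular $\cP\sin=\Lambda_1\sin$, with $\Lambda_1=1-(2\alpha-\sin2\alpha)/\pi$.
\end{proposition}
\begin{proof}
The function $\cos kf$ is the $k$-th Chebyshev polynomial evaluated at $\rho\cos\theta$. So it is a cosine polynomial with frequencies $j\le k$, $j\equiv k$, and leading coefficient $\rho^k$. The function $\sin kf$ is a sine series with frequencies $j\equiv k$. For $j\ge1$ with $j\equiv k$, their coefficients are
\[
\widehat A_{kj}=I_{k,-j}+I_{k,j},\qquad \widehat B_{kj}=I_{k,-j}-I_{k,j},\qquad\text{where } I_{k,m}=\av{e^{i(kf+m\theta)}}\in\mathbb R.
\]
By orthogonality,
\[
\cP s_k(u)=\av{\sin kf(\theta+u)\cos kf(\theta)-\cos kf(\theta+u)\sin kf(\theta)}=\sum_{j\le k,\ j\equiv k}\widehat A_{kj}\widehat B_{kj}\,s_j(u).
\]
Thus
\begin{equation}\label{eq:PAB}
P_{kj}=\widehat A_{kj}\widehat B_{kj}=I_{k,-j}^2-I_{k,j}^2.
\end{equation}

The relation $\cos f=\rho\cos z$ extends $f$ to a conformal self-map of the half-strip $0<\operatorname{Re}z<\pi$, $\operatorname{Im}z>0$. On its sides, $f(iy)=\vartheta(y)$ and $f(\pi+iy)=\pi-\vartheta(y)$ for $y\le h$, while $f(\pi+iy)=\pi+f(iy)$ for $y\ge h$. At infinity, $e^{if}\sim\rho^{-1}e^{iz}$. For $m\ge-k$ with $m\equiv k$, Cauchy's theorem therefore gives
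\begin{equation}\label{eq:contour}
I_{k,m}=\rho^{-k}\one_{m=-k}-\frac2\pi\int_0^h\sin(k\vartheta(y))e^{-my}\,dy.
\end{equation}
Hence $\widehat A_{kj}=-A_{kj}$ and $\widehat B_{kj}=-B_{kj}$ for $j<k$. Also $\widehat B_{kk}=\rho^{-k}-B_{kk}$, and we saw that $\widehat A_{kk}=\rho^k$. Finally, a change of variables gives $\rho B_{11}=\frac4\pi\int_0^\alpha\sin^2\vartheta\,d\vartheta$.
\end{proof}

We write $\mu_k=1-\Lambda_k$. Note that $\gamma=2\pi N\mu_1$.

\section{Estimate of the eigenvectors}\label{sec:eig}
This section turns Proposition \ref{prop:exact} into a spectral expansion with explicit amplitudes. Here and in Sections \ref{sec:dist} and \ref{sec:mean}, $h$ is sufficiently small. Constants are absolute unless a subscript shows a dependence. We put $L=\log(1/h)$ and write $\tO(x)$ for $O(xL^C)$.

\subsection{Matrix entries and a Lyapunov weight}
Set
\[
\mu_*=\frac{4h^3}{3\pi},\qquad m_k=h\min(1,hk)^2,\qquad \beta_k=\frac{4A_{k0}}{\pi h^2}\int_0^hy\sin(k\vartheta(y))\,dy.
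\]

\begin{lemma}\label{lem:entries}
Fix $R\ge1$. The following hold for $h$ small in terms of $R$.
\begin{enumerate}
\item $|\beta_k|\le Cm_k$ for all $k$. If $j<k$, $j\equiv k$ and $hj\le R$, then
\[
P_{kj}=h^2j\big(\beta_k+O_R(h^2j^2m_k)\big),\qquad\text{and hence}\qquad |P_{kj}|\le C_Rh^2jm_k.
\]
\item If $hk\le1$, then both $\beta_k$ and $\mu_k$ equal $\mu_*k^2(1+O(h^2k^2))$, and
\[
\mu_k/\mu_1=k^2\big(1-h^2\epsilon_k+O(h^4k^4)\big).
\]
\item If $hk\le R$, then $\Lambda_k\ge0$ and $\mu_k\ge\av{1-\cos kl}\ge c_Rm_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use $|\sin k\vartheta|\le\min(1,hk)$ together with $\cosh jy=1+O_R(h^2j^2)$ and $\sinh jy=jy(1+O_R(h^2j^2))$.

For (2), the identity $1-\cos\vartheta=(\cosh h-\cosh y)/\cosh h$ gives, uniformly in $y$,
\begin{equation}\label{eq:vartheta}
\vartheta(y)=\sqrt{h^2-y^2}\,(1+O(h^2)).
\end{equation}
The first claim follows from $\int_0^h\sqrt{h^2-y^2}\,dy=\pi h^2/4$ and $\int_0^hy\sqrt{h^2-y^2}\,dy=h^3/3$. For the second, note that
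\[
\frac{\sin k\vartheta\,\sinh ky}{k^2\sin\vartheta\,\sinh y}=1+\frac{k^2-1}6(y^2-\vartheta^2)+O(h^4k^4).
\]
The mean of $y^2-\vartheta^2$ under the weight $\sin\vartheta\sinh y\,dy$ is $-h^2/5+O(h^4)$. It remains to multiply by $\rho^{k-1}=1-(k-1)h^2/2+O(h^4k^2)$.

For (3), Proposition \ref{prop:tri} and \eqref{eq:contour} show that $\Lambda_k$ and $I_{k,-k}=\av{\cos kl}$ are both $1-O_R(h)$. By \eqref{eq:PAB}, $\Lambda_k\le I_{k,-k}^2\le\av{\cos kl}$. Now $l(hs)/h\to\sqrt{1+s^2}-s$ locally uniformly in $s>0$. So $hk/(5R)\le kl(\theta)\le1$ for $\theta\in[Rh,2Rh]$, which gives the last bound.
\end{proof}

\begin{lemma}\label{lem:lyap}
There are $c_0>0$ and weights $w_k$ with $1+\sqrt{hk}\le w_k\le C(1+\sqrt{hk})$ such that
\[
\sum_{j\le k}|P_{kj}|w_j\le(1-c_0m_k)w_k\qquad\text{for all }k\ge1.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:PAB} and Parseval's identity, $\sum_j|P_{kj}|\le\frac12\sum_j(\widehat A_{kj}^2+\widehat B_{kj}^2)\le1$. Applying Parseval's identity also to $(\cos kf)'$, and using \eqref{eq:fprime},
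\begin{align*}
\sum_j\frac jk|P_{kj}|&\le\frac12\sum_j\Big(\frac{j^2}{k^2}\widehat A_{kj}^2+\widehat B_{kj}^2\Big)=\av{(1+f'^2)\sin^2kf}\\
&\le1-\frac p2+\frac12\big|\av{(1+f'^2)\cos2kf}\big|.
\end{align*}
The last average equals $\frac2\pi\int_\alpha^{\pi/2}G(x)\cos2kx\,dx$, where $G=(f'+1/f')\circ f^{-1}$ is positive and decreasing by \eqref{eq:fprime}. Let $hk\ge R\ge1$. Split the integral at $\alpha+1/k$ and use the second mean value theorem on the right part. This bounds the integral in absolute value by
\[
2\int_\alpha^{\alpha+1/k}G\le4f^{-1}(\alpha+1/k)\le Ch/\sqrt R,
\]
where the last step uses $\rho^2\sin^2f^{-1}(x)=\sin(x-\alpha)\sin(x+\alpha)$. Fix an absolute $R$ so large that $\sum_jj|P_{kj}|\le k(1-p/4)$ for $hk\ge R$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:high}
\sum_j|P_{kj}|\sqrt{hj}\le(1-p/8)\sqrt{hk}\qquad(hk\ge R).
\end{equation}
For $hk\le R$, Lemma \ref{lem:entries} gives
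\begin{equation}\label{eq:low}
\sum_j|P_{kj}|e^{-C_1h(k-j)}\le1-c_Rm_k+C_Rh^2km_k\cdot\frac1{C_1h}\le1-\frac{c_R}2m_k,
\end{equation}
once the constant $C_1$ is large enough.

Take $w_k=e^{C_1\min(hk,R)}+\sqrt{hk}$. Both summands are nondecreasing in $k$, so neither is increased by the matrix $(|P_{kj}|)$. By \eqref{eq:high} and \eqref{eq:low}, at each $k$ one of them is decreased by at least $cm_kw_k$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $K\ge0$ and $0\le1-\Lambda\le c_0m_{K+1}/2$. Suppose that
\[
\Big|\Lambda x_k-\sum_{K<i\le k}P_{ki}x_i\Big|\le\eta\,m_kw_k\qquad\text{for all }k>K.
\]
Then $|x_k|\le2\eta w_k/c_0$ for all $k>K$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:lyap} gives $\Lambda-|\Lambda_k|>0$. By induction and the same lemma,
\[
(\Lambda-|\Lambda_k|)|x_k|\le\eta m_kw_k+\frac{2\eta}{c_0}(1-c_0m_k-|\Lambda_k|)w_k\le\frac{2\eta}{c_0}(\Lambda-|\Lambda_k|)w_k.\qedhere
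\]
\end{proof}

Define a sequence $(z_k)_{k\ge1}$ recursively by
\begin{equation}\label{eq:z}
\mu_kz_k-\sum_{i<k}P_{ki}z_i=\beta_k.
\end{equation}
Lemma \ref{lem:comp} with $\Lambda=1$ gives the first bound below. Inserting it in \eqref{eq:z} and using Lemma \ref{lem:entries} gives the second:
\begin{equation}\label{eq:zb}
|z_k|\le Cw_k,\qquad z_k=1+O(h^2k^2)\quad(hk\le1).
\end{equation}

\subsection{Eigenvectors and amplitudes}
Let $\mathcal W$ be the space of series $g=\sum g_ks_k$ with $\|g\|=\sum|g_k|w_k<\infty$. On $\mathcal W$ we have $(\cP g)_j=\sum_kg_kP_{kj}$. Put $J=\lceil L^3\rceil$ and $K=\lceil L^4\rceil$. For $i<k\le K$, Lemma \ref{lem:entries} gives
\begin{equation}\label{eq:lowmodes}
\mu_k-\mu_i=\mu_*(k^2-i^2)(1+\tO(h^2)),\qquad P_{ki}=\mu_*h^2k^2i\,(1+\tO(h^2))\,\one_{i\equiv k}.
\end{equation}
For $j\le J$ and $k>K$, Lemma \ref{lem:lyap} gives $1-|\Lambda_k|\ge c_0m_{K+1}\ge2\mu_j$. So for $j\le J$, the number $\Lambda_j$ occurs only once on the diagonal. It has a unique eigenfunction $e_j=\sum_{i\le j}e_{ji}s_i$ with $e_{jj}=1$. There is also a unique sequence $v=v^{(j)}$ with $v_k=0$ for $k<j$, $v_j=1$ and $\sum_iP_{ki}v_i=\Lambda_jv_k$ for all $k$. Both are supported on indices with the parity of $j$.

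\begin{lemma}\label{lem:vec}
Let $j\le J$ and $\zeta_k=\frac{j^2}{k^2-j^2}\one_{hk\le1}$. Then
\begin{align}
e_j'(0)&=j\Big[1-h^2\Big(\frac{j^2H_{j-1}}4-\frac{j(j-1)}2\Big)+\tO(h^4)\Big],\label{eq:right}\\
v_k&=h^2j(z_k+\zeta_k)+\tO(h^4)w_k\qquad(k>j,\ k\equiv j).\label{eq:left}
\end{align}
\end{lemma}
\begin{proof}
We have $(\mu_i-\mu_j)e_{ji}=\sum_{i<k\le j}e_{jk}P_{ki}$. By \eqref{eq:lowmodes} this first gives $\max_{i<j}|e_{ji}|=\tO(h^2)$, and then $e_{ji}=-h^2j^2i/(j^2-i^2)+\tO(h^4)$ for $i<j$, $i\equiv j$. Partial fractions give
\[
\sum_{0<i<j,\ i\equiv j}\frac{i^2}{j^2-i^2}=\frac{jH_{j-1}}4-\frac{j-1}2,
\]
and \eqref{eq:right} follows.

For $k>j$ with $k\equiv j$, put $(\mathcal Rx)_k=\Lambda_jx_k-\sum_{j<i\le k}P_{ki}x_i$, so that $(\mathcal Rv)_k=P_{kj}$. By \eqref{eq:z},
\[
\big(\mathcal R(z+\zeta)\big)_k=\beta_k+\sum_{i\le j}P_{ki}z_i-\sum_{j<i<k}P_{ki}\zeta_i+\big[(\mu_k-\mu_j)\zeta_k-\mu_jz_k\big].
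\]
By Lemma \ref{lem:entries}(1), the two sums are $\tO(h^2)m_k$, and $\beta_k=P_{kj}/(h^2j)+\tO(h^2)m_k$. If $hk\le1$, both terms in the bracket equal $\mu_*j^2+\tO(h^2)m_k$, by Lemma \ref{lem:entries}(2), \eqref{eq:zb} and the bound $k^2/(k^2-j^2)\le j+1$. If $hk>1$, the bracket is $-\mu_jz_k=\tO(h^2)m_kw_k$. So $x=v/(h^2j)-z-\zeta$ satisfies
\[
(\mathcal Rx)_k=\tO(h^2)m_kw_k.
\]
For $k\le K$, this and \eqref{eq:lowmodes} give $x_k=\tO(h^2)$. For $k>K$, the terms with $i\le K$ contribute $\tO(h^4)m_k$ to $(\mathcal Rx)_k$. Setting $x_k=0$ for $k\not\equiv j$, Lemma \ref{lem:comp} then gives $x_k=\tO(h^2)w_k$.
\end{proof}

Since $\phi(\pi-u)=\pi Q(u)-u$, integration by parts gives the sine coefficients of $\phi$:
\[
\phi_k=\frac{2(-1)^{k+1}}k\chi_k,\qquad \chi_k=\int_0^\pi\cos(ku)\,dQ(u).
\]
Let $M_h=h^{-2}\int u^2\,dQ$. By Lemma \ref{lem:Q}, $M_h=O(1)$ and $\int u^4\,dQ=O(h^4)$. Also $Q'$ is nonincreasing and at most $1/(2\alpha)$. Hence
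\begin{equation}\label{eq:chi}
|\chi_k|\le\min\Big(1,\frac1{2\alpha k}\Big),\qquad \chi_k=1-\tfrac12M_hh^2k^2+O(h^4k^4).
\end{equation}
In particular $\phi\in\mathcal W$ and $\|\phi\|\le CL$. Define
\begin{equation}\label{eq:bj}
b_j=\sum_{k\equiv j}\frac{\chi_kz_k}k-\one_{j\text{ odd}}\log2+\frac{1-M_h}2+\frac{\mu_*}{h^2}.
\end{equation}
This number is $O(L)$ and depends only on the parity of $j$.

\begin{proposition}\label{prop:spec}
For all $n\ge0$,
\[
\P(\sigma\ge n)=\sum_{j\le J}\mathcal A_j\Lambda_j^n+r_n,\qquad |r_n|\le Ch^{-2}(1-c_0m_J)^n,
\]
where
\[
\mathcal A_j=2(-1)^{j+1}\Big[1+h^2\Big(j^2b_j-\frac{j^2H_j}2-\frac j4\Big)\Big]+\tO(h^4).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:left}, $V_j(g)=\sum_kv^{(j)}_kg_k$ is a bounded functional on $\mathcal W$. It satisfies $V_j\cP=\Lambda_jV_j$, and $V_j(e_i)=\one_{i=j}$ for $i,j\le J$. Set $\mathcal A_j=V_j(\phi)e_j'(0)/\Lambda_j$.

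By \eqref{eq:left} and $\|\phi\|\le CL$,
\[
V_j(\phi)=\frac{2(-1)^{j+1}}j\Big[\chi_j+h^2j^2\sum_{k>j,\ k\equiv j}\frac{\chi_k(z_k+\zeta_k)}k+\tO(h^4)\Big].
\]
By \eqref{eq:zb} and \eqref{eq:chi}, the sum here differs from $\sum_{k\equiv j}\chi_kz_k/k$ by
\[
\sum_{k>j,\ k\equiv j}\frac{j^2}{k(k^2-j^2)}-\sum_{k\le j,\ k\equiv j}\frac1k+\tO(h^2)=-\frac{H_j}4-\one_{j\text{ odd}}\log2+\tO(h^2).
\]
The equality follows from $\frac{j^2}{k(k^2-j^2)}=\frac1{2(k-j)}+\frac1{2(k+j)}-\frac1k$. Now insert \eqref{eq:chi} for $\chi_j$, and multiply by \eqref{eq:right} and by $1/\Lambda_j=1+\mu_*j^2+\tO(h^5)$. This gives the formula for $\mathcal A_j$.

Let $\phi^*=\phi-\sum_{j\le J}V_j(\phi)e_j$. By Proposition \ref{prop:exact}, $r_n=(\cP^{n-1}\phi^*)'(0)$ for $n\ge1$. Both $r_0$ and $(\phi^*)'(0)$ are $O(J)$. Write $\|g\|_>=\sum_{k>J}|g_k|w_k$. Triangularity and Lemma \ref{lem:lyap} give $\|\cP g\|_>\le(1-c_0m_J)\|g\|_>$.

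Suppose that $V_j(g)=0$ for all $j\le J$. Then \eqref{eq:left} gives $|g_j|\le\tO(h^2)\|g\|$ for these $j$, so $\|g\|\le2\|g\|_>$. This applies to $g=\cP^n\phi^*$, whence
\[
\sup|\cP^n\phi^*|\le CL(1-c_0m_J)^n.
\]
Inserting this in \eqref{eq:der}, and using $p\ge2c_0m_J$, gives the bound on $r_n$.
\end{proof}

\section{Distribution of one-arm domination time}\label{sec:dist}
This section proves \eqref{eq:edge} with $b=(b_1+b_2)/2$. The spectral expansion is accurate after the time $\tau_0=L^{-2}$, and domination is very unlikely before it. Matching the two regimes shows that $b_1$ and $b_2$ nearly agree.

\begin{lemma}\label{lem:early}
$\P(\gamma\ups\le\tau_0)\le Ce^{-cL^2}$.
\end{lemma}
\begin{proof}
Let $n=\lceil2\tau_0/\mu_1\rceil$. The number of arrivals by time $\tau_0/\gamma$ is Poisson with mean $\tau_0/\mu_1$, so it exceeds $n$ with probability at most $e^{-cn}$. It remains to bound $\P(\sigma\le n)$.

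Split the base into two halves. If $\sigma\le n$, the arc of one of them is never hit after step $n$. With $U_0=\pi/2$, Lemma \ref{lem:Q} gives
\[
\P(\sigma\le n)\le2\E[1-Q(U_n)]\le2\P(U_n\le\pi/4)+2e^{-\pi/(16\alpha)}.
\]
The increments of $U$ are at most $2\alpha$. Their conditional variances are at most $4\av{l^2}\le C\mu_1$, by Lemma \ref{lem:entries}(3). Freedman's inequality \cite{Fre} says that a martingale with increments bounded by $B$ and total conditional variance at most $V$ falls by $x$ with probability at most $\exp(-x^2/(2V+2Bx))$. Here it gives $\P(U_n\le\pi/4)\le e^{-c/(\tau_0+h)}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:edge}]
By \eqref{eq:poisson} and Proposition \ref{prop:spec},
\[
\P(\gamma\ups>\tau)=\sum_{j\le J}\mathcal A_je^{-\tau\mu_j/\mu_1}+\sum_{n\ge0}e^{-\tau/\mu_1}\frac{(\tau/\mu_1)^n}{n!}r_n.
\]
The second sum and its derivative are $O(h^{-5}e^{-cJ^2\tau})$. For $\tau\ge\tau_0$ this is $O(h^4e^{-\tau})$, because $J^2\tau_0\ge L^4$. By Lemma \ref{lem:entries}(2), for $2\le j\le J$,
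\[
e^{-\tau\mu_j/\mu_1}=e^{-j^2\tau}(1+h^2\tau j^2\epsilon_j)+\tO(h^4)e^{-\tau},
\]
and the same holds after differentiation. For $j=1$ this formula holds with no error.

Insert the values of $\mathcal A_j$, and use $2(-1)^{j+1}b_j=2(-1)^{j+1}b+(b_1-b_2)$. For $\tau\ge\tau_0$, the resulting sums can be extended to all $j$ at a cost of $O(h^4e^{-\tau})$. We obtain
\begin{equation}\label{eq:match}
\mathcal E(\tau)=h^2(b_1-b_2)\sum_{j\ge1}j^2e^{-j^2\tau}+\tO(h^4)e^{-\tau}\qquad(\tau\ge\tau_0),
\end{equation}
together with the differentiated identity.

Lemmas \ref{lem:early} and \ref{lem:theta} show that $\sup_{(0,\tau_0]}|\mathcal E|$ and $\int_0^{\tau_0}|\mathcal E'|$ are $O(h^4)$. Taking $\tau=\tau_0$ in \eqref{eq:match} therefore gives $b_1-b_2=\tO(h^2)$. Then \eqref{eq:match} shows that $\mathcal E$ and $\mathcal E'$ are $\tO(h^4)e^{-\tau}$ on $[\tau_0,\infty)$, which completes the proof.
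\end{proof}

\section{Expectation of one-arm domination time}\label{sec:mean}
This section passes to the limit in \eqref{eq:bj}. That completes the proof of Theorem \ref{thm:edge} and yields Theorem \ref{thm:mean} and Corollary \ref{cor:rate}.

\begin{lemma}\label{lem:q}
As $h\to0$, the function $1-Q(hs)$ converges locally uniformly to the unique Lipschitz function $q$ on $[0,\infty)$ with $q(0)=1$, $q(\infty)=0$ and
\begin{equation}\label{eq:q}
s\,q(s)=2\int_0^\infty\Big[q\big(\sqrt{1+(x+s)^2}-\sqrt{1+x^2}\big)-q(s)\Big]dx.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:Q}, the functions $q_h(s)=1-Q(hs)$ are $1$-Lipschitz and at most $e^{-s/4}$. The identity $1-Q=\cP_-(1-Q)$ and the symmetry $\theta\mapsto\pi-u-\theta$ give
\[
s\,q_h(s)=2\int_0^{(\pi-hs)/(2h)}\Big[q_h\Big(\frac{f(hx+hs)-f(hx)}h\Big)-q_h(s)\Big]dx.
\]
By \eqref{eq:fprime}, the integrand is bounded by $s(1-f'(hx))\le Cs/(1+x^2)$. Since $f(hx)/h\to\sqrt{1+x^2}$, every subsequential limit solves \eqref{eq:q}.

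The difference of two solutions vanishes at $0$ and $\infty$. At a positive maximum of this difference, the left side of \eqref{eq:q} would be positive and the right side nonpositive. So the solution is unique.
\end{proof}

Define $\chi(\xi)=-\int_0^\infty\cos(\xi s)\,dq(s)$ and $M=-\int_0^\infty s^2\,dq(s)$. By the uniform exponential bound, $M_h\to M$, and $\chi_k\to\chi(\xi)$ when $hk\to\xi$. Next put
\[
A(\xi,\eta)=\frac4\pi\int_0^1\sin(\xi\sqrt{1-s^2})\cosh(\eta s)\,ds,\qquad
B(\xi,\eta)=\frac4\pi\int_0^1\sin(\xi\sqrt{1-s^2})\sinh(\eta s)\,ds.
\]

\begin{lemma}\label{lem:zlim}
The equation
\begin{equation}\label{eq:zlim}
B(\xi,\xi)z(\xi)=A(\xi,0)\,\partial_\eta B(\xi,0)+\frac12\int_0^\xi A(\xi,\eta)B(\xi,\eta)z(\eta)\,d\eta
\end{equation}
has a unique continuous solution on $[0,\infty)$. For every $R$, $\max_{hk\le R}|z_k-z(hk)|\to0$.
\end{lemma}
\begin{proof}
By \eqref{eq:vartheta}, for $i<k\le R/h$ with $i\equiv k$, and with $\xi=hk$ and $\eta=hi$,
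\[
\frac{\mu_k}h=B(\xi,\xi),\qquad \frac{\beta_k}h=A(\xi,0)\,\partial_\eta B(\xi,0),\qquad \frac{P_{ki}}{h^2}=A(\xi,\eta)B(\xi,\eta),
\]
each up to an error $O_R(h\xi^2)$. Letting $h\to0$ in Lemma \ref{lem:entries}(3) gives $B(\xi,\xi)\ge c_R\xi^2$ on $[0,R]$. After division by $B(\xi,\xi)$, equation \eqref{eq:zlim} is thus a Volterra equation of the second kind with continuous kernel and forcing. So it has a unique continuous solution.

After division by $\mu_k$, equation \eqref{eq:z} is a Riemann sum version of it with mesh $2h$, and with coefficients accurate to $O_R(h)$. The discrete Gronwall inequality gives the convergence.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:mean} and \ref{thm:edge}]
By \eqref{eq:zb} and \eqref{eq:chi},
\[
\frac1k\big|\chi_kz_k-\one_{hk\le1}\big|\le Ch\min\big(hk,(hk)^{-3/2}\big).
\]
Let $\gamma_{\mathrm E}$ be Euler's constant. Dominated convergence gives
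\[
\sum_{k\ge1}\frac{\chi_kz_k}k=L+\gamma_{\mathrm E}+\mathcal I+o(1),\qquad \mathcal I:=\int_0^\infty\big(\chi(\xi)z(\xi)-\one_{\xi\le1}\big)\frac{d\xi}\xi.
\]
Since $L-\log2=\log(N/\lambda)$, formula \eqref{eq:bj} yields
\[
b=\frac12\log\frac N\lambda+\kappa_0+o(1),\qquad \kappa_0=\frac12(\gamma_{\mathrm E}+\mathcal I+1-M).
\]
Integrating \eqref{eq:edge} over $\tau$ and using Lemma \ref{lem:theta},
\[
\gamma\,\E[\ups]=\frac{\pi^2}6+h^2\Big(b+\frac1{30}-\frac{4\pi^2}{45}\Big)+\tO(h^4).
\]
Dividing by \eqref{eq:gamma}, we find
\[
\E[\ups]=\frac{\pi^2N^2}{2\lambda^3}+\frac3{4\lambda}\Big(b+\frac1{30}+\frac{\pi^2}{36}+\tO(h^2)\Big).
\]
Both theorems follow, with
\begin{equation}\label{eq:kappa}
\kappa=\frac38\Big(\gamma_{\mathrm E}+\frac{16}{15}+\frac{\pi^2}{18}+\mathcal I-M\Big).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Put $\sF=1$ and $\Psi=0$ on $(-\infty,0]$. By Lemma \ref{lem:theta}, both functions are then smooth on $\mathbb R$. Let $X=\lambda^3\ups/(3N^2)$. Theorem \ref{thm:edge}, \eqref{eq:gamma} and Taylor's formula give
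\[
\P(X>\tau)-\sF(\tau)=h^2\Big[\Psi(\tau)-\Big(b+\frac7{10}\tau\Big)\sF'(\tau)\Big]+\tO(h^4).
\]
This holds uniformly in $\tau$, and in $L^1$ after differentiation. The density $-\sF'$ is log-concave, being a limit of convolutions of exponential densities. Hence $\frac12\int|\sF''|=\max|\sF'|$. Both distances therefore equal $h^2b\max|\sF'|+O(h^2)$, which is the first claim.

The stated shift replaces $b$ by $\kappa_0+o(1)$ in the bracket. The limiting bracket is not identically zero, since it is asymptotic to $\frac75\tau e^{-\tau}$ as $\tau\to\infty$. This proves the second claim.
\end{proof}

\section{Tail of one-arm domination time}\label{sec:tail}
This section proves Theorem \ref{thm:tail}, so $h>0$ is arbitrary again. The bounds come from comparing $\phi$ with the eigenfunction $\sin u$. The limit comes from a Doob transform.

\begin{proof}[Proof of Theorem \ref{thm:tail}]
By \eqref{eq:drop},
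\[
\cP_-\id(u)=\frac2\pi\int_0^u\arcsin(\rho\cos\theta)\,d\theta.
\]
This function is symmetric about $\pi/2$. Since $\rho x\le\arcsin(\rho x)\le x\arcsin\rho$ on $[0,1]$, it lies between $\frac{2\rho}\pi\sin u$ and $(1-p)\sin u$. Lemma \ref{lem:Q} gives $\phi(\pi-u)=\sum_{m\ge1}\cP_-^m\id(u)$. As $\cP_-\sin\le\Lambda_1\sin$, we deduce
\[
\frac{2\rho}\pi\sin u\le\phi(u)\le\frac{1-p}{\mu_1}\sin u.
\]
We also have $1-p\le\Lambda_1=\frac4\pi\int_0^\rho\sqrt{1-x^2}\,dx\le\frac{4\rho}\pi$. By positivity of $\cP$ and Proposition \ref{prop:exact},
\begin{equation}\label{eq:sandwich}
\frac12\le\frac{\P(\sigma\ge n)}{\Lambda_1^n}\le\frac{1-p}{\Lambda_1\mu_1}\le\frac1{\mu_1}\qquad(n\ge1).
\end{equation}
The two outer bounds also hold for $n=0$. So \eqref{eq:poisson} gives
\[
\frac12\le e^{\gamma t}\P(\ups>t)\le\frac1{\mu_1}.
\]
The upper bound is uniform when $h$ is bounded below. For small $h$, the uniform upper bound follows from Theorem \ref{thm:edge}, since $e^\tau\sF$, $e^\tau\sF'$ and $e^\tau\Psi$ are bounded.

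We now show that the limit exists. Let $\widetilde\cP g=\cP(g\sin)/(\Lambda_1\sin)$. This is a positive operator that fixes constants. By Proposition \ref{prop:tri}, it acts triangularly on polynomials in $\cos u$, with real diagonal entries. It thus extends to a contraction of $C[0,\pi]$. On polynomials its eigenvalues lie in $[-1,1]$, and it has no nontrivial Jordan block at $\pm1$.

Suppose that $\widetilde\cP g=\pm g$ for a nonconstant polynomial $g$ in $\cos u$. The set $Z$ where $|g|$ is maximal is finite. By \eqref{eq:der}, $\widetilde\cP g(0)$ is a convex combination of $g(0)$ and $g(2\alpha)$ with positive weights. So $0\in Z$ implies $2\alpha\in Z$, and by symmetry $\pi\in Z$ implies $\pi-2\alpha\in Z$. Hence $Z$ contains some $u\in(0,\pi)$. It then contains $f(\theta+u)-f(\theta)$ for all $\theta\in(0,\pi-u)$. This is a nonconstant continuous function of $\theta$, which contradicts the finiteness of $Z$.

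Thus $\widetilde\cP^ng$ converges uniformly for every polynomial $g$. By density it also converges for the continuous function $g=\phi/\sin$. For this $g$ we have $\P(\sigma>n)=\Lambda_1^n\,\widetilde\cP^ng(0)$. So $\P(\sigma\ge n)/\Lambda_1^n$ converges, and by \eqref{eq:poisson} its limit is $\mathcal A$.

As $N/\lambda\to0$ we have $\rho\to0$, $\mu_1\to1$ and $(1-p)/\Lambda_1\to\frac12$. So \eqref{eq:sandwich} gives $\mathcal A\to\frac12$. As $N/\lambda\to\infty$, letting $\tau\to\infty$ in Theorem \ref{thm:edge} gives $\mathcal A=2+h^2(2b-\frac32)+\tO(h^4)$, which is the stated expansion.
\end{proof}

\appendix
\section{Theta series}
\begin{lemma}\label{lem:theta}
As $\tau\downarrow0$, the functions $1-\sF$ and $\Psi$, and each of their derivatives, are $O(e^{-1/\tau})$. Moreover,
\[
\int_0^\infty\Psi(\tau)\,d\tau=\frac1{30}-\frac{4\pi^2}{45}.
\]
\end{lemma}
\begin{proof}
Let $D(z)=\sum_{k\ge1}\big(\frac2k-\frac1{k-z}-\frac1{k+z}\big)$. This function is even and vanishes at $0$. Near an integer $j\ge1$ it equals $\frac1{z-j}+2H_j-\frac1j+O(z-j)$. For $\Phi\in\{1,D\}$ put
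\[
W_\Phi(\tau)=\sum_{j\in\mathbb Z}\operatorname*{Res}_{z=j}\frac{\pi\Phi(z)}{\sin\pi z}e^{-z^2\tau}.
\]
Then $W_1=1-\sF$ and
\[
W_D(\tau)=2\sum_{j\ge1}(-1)^j\Big(2H_j-\frac1j-2j\tau\Big)e^{-j^2\tau}.
\]
Comparing with \eqref{eq:Psi}, we get
\begin{equation}\label{eq:PsiW}
\Psi=-\frac14W_D'+\tau\Big(\frac{\sF''}{30}+\frac{8\sF'}{15}\Big).
\end{equation}

The function $D$ grows at most polynomially away from its poles. So $W_\Phi$ and its derivatives are contour integrals over the lines $\operatorname{Im}z=\pm y$. Take $y=\pi/(2\tau)$. On these lines, with $x=\operatorname{Re}z$,
\[
\Big|\frac{e^{-z^2\tau}}{\sin\pi z}\Big|\le Ce^{-x^2\tau}e^{-\pi^2/(4\tau)}.
\]
This proves the first claim. For the second, integrate \eqref{eq:PsiW}, using $W_D(0+)=W_D(\infty)=0$, $\int_0^\infty\tau\sF''=1$ and $\int_0^\infty\tau\sF'=-\pi^2/6$.
\end{proof}

\end{document}
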